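\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\Hm}{\mathscr H}
\newcommand{\sym}{\mathrm{sym}}

\title{\large\bf On the ellipticity of Finsler area\\ and Bernstein theorems in Finsler space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Bernstein theorems of Overath and von der Mosel for Finsler-minimal graphs, and of the ellipticity theorem for Busemann--Hausdorff area on which they rest. One application of Pr\'ekopa's theorem replaces Busemann's convexity theorem, the inversion of the spherical Radon transform, and the open mapping theorem in Fr\'echet spaces. The proof also yields an explicit ellipticity constant.
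\end{abstract}

\section{Introduction}

\subsection{Finsler area and its critical points}

Overath and von der Mosel \cite{OM} showed that, under a natural assumption on the metric, Finsler area in codimension one is an elliptic parametric integral, also called an elliptic \emph{Cartan functional}. This opened the known theory of such functionals to Finsler geometry and led to Bernstein theorems in general Minkowski spaces. Their proof of ellipticity is indirect. The purpose of this note is to replace it by a direct computation.

We first fix the terminology. A \emph{Finsler metric} on $\R^{m+1}$ is a function $F=F(x,y)$ that is smooth and positive for $y\neq0$ and has the following properties:
\begin{enumerate}
\item[(F1)] $F$ is positively $1$-homogeneous in $y$;
\item[(F2)] the matrix $(F^2/2)_{yy}(x,y)$ is positive definite for $y\ne0$.
\end{enumerate}
It is \emph{reversible} if it is even in $y$, and a \emph{Minkowski metric} if it is independent of $x$. We write $E(y):=|y|$ for the Euclidean metric and $\omega_m$ for the volume of the unit ball in $\R^m$. The Busemann--Hausdorff area, or \emph{Finsler area}, of an immersion $X:\Omega\subset\R^m\to\R^{m+1}$ is
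\begin{equation}\label{area}
\int_\Omega\cA^F(X,X_{u^1}\wedge\dots\wedge X_{u^m})\,du,
\qquad
\cA^F(x,Z):=\frac{\omega_m|Z|}{\Hm^m(\{y\in Z^\perp:F(x,y)\le1\})}.
\end{equation}
Here the wedge product is regarded as a normal vector whose length is the Jacobian of $X$. Critical immersions of \eqref{area} are called \emph{Finsler-minimal}. An \emph{entire Finsler-minimal graph} is such an immersion given by the graph of a $C^2$-function over a whole hyperplane. As in \cite{OMplateau,OM} we put
\[
F_\sym(x,y):=\Big(\tfrac12F(x,y)^{-m}+\tfrac12F(x,-y)^{-m}\Big)^{-1/m}
\]
and impose the general assumption
\begin{enumerate}
\item[\bf(GA)] \emph{Both $F$ and $F_\sym$ are Finsler metrics on $\R^{m+1}$.}
\end{enumerate}
Every reversible Finsler metric satisfies (GA), since then $F_\sym=F$.

Before \cite{OM}, Bernstein theorems had been obtained by Souza, Spruck, and Tenenblat \cite{SST} for Randers metrics, and by Cui and Shen \cite{CS} for certain $(\alpha,\beta)$-metrics. For general reversible metrics Busemann \cite{Bu} had proved that $\cA^F$ is convex in $Z$. Bernstein theorems, however, require a Hessian that is positive \emph{definite} on $Z^\perp$. Burago and Ivanov \cite[Section 1]{BI} remark, without proof, that their convexity theorem for two-dimensional area implies ellipticity for quadratically convex norms. The proof in \cite[Section 2.2]{OM}, valid for all $m$, realizes $\cA^F-\frac1nE$ for large $n$ as the area integrand of a new Finsler metric and applies Busemann's theorem to that metric. To construct it, one inverts the spherical Radon transform on smooth even functions and shows that the inverse is continuous in a Fr\'echet topology.

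\subsection{Main results}

{\bf Entire graphs.} We prove \cite[Theorem 1.1]{OM} under its original hypotheses. For a Minkowski metric set
\[
d(F):=\min\big\{\|F-E\|_{C^3(\Sp^m)},\ \|F_\sym-E\|_{C^3(\Sp^m)}\big\}.
\]
We use the norms $\|g\|_{C^k(\Sp^m)}:=\max_{|y|=1}\sum_{j\le k}|D^jg(y)|$. On $1$-homogeneous functions they are equivalent to the intrinsic $C^k$-norms of the sphere.

\begin{theorem}[Bernstein theorems]\label{thm:bernstein}
Suppose that the Minkowski metric $F$ on $\R^{m+1}$ satisfies {\rm(GA)}. An entire Finsler-minimal graph is an affine hyperplane in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $m=2$ or $m=3$;
\item[\rm(ii)] $m\le7$ and $d(F)\le\delta(m)$;
\item[\rm(iii)] $m\ge1$, $\gamma\in(0,1)$, $d(F)\le\delta(m,\gamma)$, and the graph is $\{(u,f(u)):u\in\R^m\}$ with
\begin{equation}\label{growth}
|Df(u)|=O\big(|(u,f(u))|^\gamma\big)\quad\text{as }|u|\to\infty.
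\end{equation}
\end{enumerate}
The positive constants $\delta(m)$ and $\delta(m,\gamma)$ depend only on the indicated parameters.
\end{theorem}

\noindent
{\bf The area integrand.} The substance of Theorem \ref{thm:bernstein} lies in the next result, in which $F$ may depend on $x$. Let $\pi_{Z^\perp}$ be the orthogonal projection onto $Z^\perp$.

\begin{theorem}[Ellipticity]\label{thm:ellipticity}
Suppose that $F=F(x,y)$ satisfies {\rm(GA)}, and put
\[
\lambda(x):=\min_{y,\xi\in\Sp^m}\xi\cdot(F_\sym^2/2)_{yy}(x,y)\,\xi,
\qquad
M(x):=\max_{y\in\Sp^m}F_\sym(x,y).
\]
Then $\cA^F$ is smooth for $Z\neq0$, and there is a continuous function $\Lambda$ such that
\begin{equation}\label{ellipticity}
\frac{\lambda(x)^{m+1}}{M(x)^{m+2}}\,|\pi_{Z^\perp}\xi|^2
\le|Z|\,\xi\cdot\cA^F_{ZZ}(x,Z)\,\xi
\le\Lambda(x)\,|\pi_{Z^\perp}\xi|^2
\end{equation}
for all $x,\xi,Z\in\R^{m+1}$ with $Z\ne0$.
\end{theorem}

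As $\lambda$ and $M$ are positive and continuous, the bounds are uniform on bounded sets of points $x$. Thus Theorem \ref{thm:ellipticity} contains both Theorem 2.13 and Corollary 2.14 of \cite{OM}, where the lower constant is not explicit. For $F=E$ our lower bound is an equality.

\bigskip\noindent
{\bf Strategy of the proofs and outline.} In Section \ref{sec:formulas} we write $1/\cA^F(Z)$ as an integral of $e^{-F_\sym^2/2}$ over $Z^\perp$. Differentiating in $Z$ means tilting this hyperplane. By evenness, the second derivative under tilting is twice the second derivative of a weighted integral over a half-hyperplane under \emph{translation}. Translations are governed by Pr\'ekopa's theorem, the functional form of the Brunn--Minkowski inequality. This gives Theorem \ref{thm:ellipticity} in Section \ref{sec:ellipticity}, with no other external result.

In Section \ref{sec:proof} we conclude, as \cite{OM} does, by quoting the Bernstein theorems of Jenkins, Simon, and Winklmann for integrands that are \emph{assumed} to be elliptic. We do not reprove these. They are needed already for $F=E$, where part (ii) is the classical Bernstein theorem in dimensions up to seven. No result of \cite{OMplateau,OM} is used.

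The idea of deriving convexity theorems of Busemann's type from concavity properties of moments is not new. Berck \cite{Be} proved the convexity of $L_p$-intersection bodies from a Brunn theorem for moments. Closest to our computation is the recent work of Langharst \cite{La}, who obtains from Pr\'ekopa's theorem an inequality for second derivatives of log-concave functions integrated against radial weights, and uses it to extend Ball's version of Busemann's theorem. Another proof of Busemann's theorem by second derivatives is due to Cordero-Erausquin and Klartag \cite[Section 4]{CK}. That marginals inherit uniform log-concavity goes back to Brascamp and Lieb \cite{BL}. Our contribution is to combine these ideas, for the weight $e^{-F_\sym^2/2}$ and a suitable direction of translation, so that (F2) turns directly into \eqref{ellipticity}.

\section{Finsler area as an elliptic Cartan functional}

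\subsection{Two formulas for the area integrand}\label{sec:formulas}

By a \emph{gauge} we mean a positively $1$-homogeneous function $N$ on $\R^{m+1}$ that is smooth and positive away from the origin. It need not be convex. Formula \eqref{area} defines $\cA^N$ for every gauge. This integrand is positive, even, and positively $1$-homogeneous, and $\cA^E=E$. The following identities are standard.

\begin{lemma}[Integral formulas]\label{lem:formulas}
Let $N$ be a gauge, let $L:\R^m\to\R^{m+1}$ be linear and injective, and let $Z=\pm Le_1\wedge\dots\wedge Le_m$. Then
\begin{equation}\label{formulas}
\frac1{\cA^N(Z)}
=\frac1{m\omega_m}\int_{\Sp^{m-1}}N(L\theta)^{-m}\,d\theta
=(2\pi)^{-m/2}\int_{\R^m}e^{-N(Lw)^2/2}\,dw.
\end{equation}
\end{lemma}

\begin{proof}
The map $L$ has image $Z^\perp$ and Jacobian $|Z|$. Hence $\omega_m/\cA^N(Z)$ is the volume of $\{w\in\R^m:N(Lw)\le1\}$, and polar coordinates give the first identity. They also show that the last integral is a multiple of the spherical one, with a factor depending only on $m$. The case $N(Lw)=|w|$ determines the factor.
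\end{proof}

\begin{corollary}[Symmetrization and regularity]\label{cor:basic}\leavevmode
\begin{enumerate}
\item[\rm(i)] For every Finsler metric $F$ we have $\cA^F=\cA^{F_\sym}$, and this function is smooth in $(x,Z)$ for $Z\ne0$.
\item[\rm(ii)] Given $k\in\mathbb N$ and $\varepsilon>0$, there is $\delta=\delta(m,k,\varepsilon)>0$ such that every gauge $N$ with $\|N-E\|_{C^k(\Sp^m)}\le\delta$ satisfies $\|\cA^N-E\|_{C^k(\Sp^m)}\le\varepsilon$.
\end{enumerate}
\end{corollary}

\begin{proof}
The substitution $\theta\mapsto-\theta$ in \eqref{formulas} gives $\cA^F=\cA^{F_\sym}$.

On a small closed ball $U$ about any $Z_0\neq0$ we can choose $L=L(Z)$ smoothly: take a smooth orthonormal frame of $Z^\perp$ and multiply its first vector by $|Z|$. For $(Z,\theta)\in U\times\Sp^{m-1}$ the points $L(Z)\theta$ stay in a compact subset of $\R^{m+1}\setminus\{0\}$. We may therefore differentiate under the spherical integral, which proves smoothness.

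If $N\to E$ in $C^k(\Sp^m)$, then by homogeneity $N(L(\cdot)\theta)^{-m}\to|L(\cdot)\theta|^{-m}$ in $C^k(U)$, uniformly in $\theta$. Integrating and taking reciprocals gives $\cA^N\to E$ in $C^k(U)$. Finitely many such balls cover $\Sp^m$, and (ii) follows.
\end{proof}

\subsection{Log-concavity and parametric ellipticity}\label{sec:ellipticity}

We use the following classical fact \cite{Pr}.

\begin{theorem}[Pr\'ekopa]\label{thm:prekopa}
Let $V:\R^m\times\R\to\R\cup\{+\infty\}$ be convex, and suppose that $0<\int_{\R^m}e^{-V(w,t)}\,dw<\infty$ for all $t$. Then the logarithm of this integral is concave in $t$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:ellipticity}]
Fix $x$ and omit it from the notation. Put $G:=F_\sym$ and $\cA:=\cA^F=\cA^G$; this integrand is smooth by Corollary \ref{cor:basic}. By homogeneity, $\cA_{ZZ}(Z)Z=0$ and $|Z|\cA_{ZZ}(Z)$ depends only on $Z/|Z|$. So it suffices to treat orthonormal $Z$ and $\xi$. The upper bound then holds with $\Lambda:=\max_{\Sp^m}|\cA_{ZZ}|$. For the lower bound we choose orthonormal coordinates in which $Z=e_{m+1}$ and $\xi=e_1$, and identify $\R^m$ with $\R^m\times\{0\}$. Euler's identity $G^2=y\cdot(G^2/2)_{yy}\,y$ and the definition of $M$ give
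\begin{equation}\label{Gbounds}
\lambda|y|^2\le G(y)^2\le M^2|y|^2.
\end{equation}

Set $\rho:=(2\pi)^{-m/2}e^{-G^2/2}$ and $v:=e_{m+1}+ae_1$, with $a\in\R$ to be chosen below. We compare
\[
I(t):=\int_{\R^m}\rho(w+tw_1v)\,dw
\qquad\text{and}\qquad
J(t):=\int_{\{w\in\R^m:\,w_1>0\}}w_1^2\,\rho(w+tv)\,dw.
\]
Both may be differentiated twice under the integral sign near $t=0$. Indeed, the arguments of $\rho$ never vanish for $w\ne0$, and away from the origin $\rho$ and its first two derivatives are bounded by $Ce^{-\lambda|y|^2/4}$. Since $\rho$ is even, so is $\partial_v^2\rho$, and we obtain the key identity
\begin{equation}\label{key}
I''(0)=\int_{\R^m}w_1^2\,\partial_v^2\rho(w)\,dw=2J''(0).
\end{equation}

\emph{Tilting.} The linear map $w\mapsto w+tw_1v$ sends $e_1$ to $(1+ta)e_1+te_{m+1}$ and fixes $e_2,\dots,e_m$. By Lemma \ref{lem:formulas},
\[
\cA\big((1+ta)e_{m+1}-te_1\big)=1/I(t).
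\]
Differentiating twice and using $\cA_{ZZ}(e_{m+1})e_{m+1}=0$, we find for every choice of $a$ that
\begin{equation}\label{tilt}
e_1\cdot\cA_{ZZ}(e_{m+1})\,e_1
=\frac{2I'(0)^2}{I(0)^3}-\frac{I''(0)}{I(0)^2}
\overset{\eqref{key}}{\ge}-\frac{2J''(0)}{I(0)^2}.
\end{equation}

\emph{Translation.} An integration by parts in $w_1$ gives
\[
J'(0)=\int_{\{w_1>0\}}w_1^2\,\partial_{m+1}\rho(w)\,dw-2a\int_{\{w_1>0\}}w_1\,\rho(w)\,dw.
\]
The last integral is positive, so we can choose $a$ with $J'(0)=0$.

The function $G(y)^2-\lambda y_{m+1}^2$ has a positive semidefinite Hessian for $y\neq0$. It is therefore convex on every line missing the origin, and by continuity on all of $\R^{m+1}$. Since the last coordinate of $w+tv$ is $t$, the function
\[
V(w,t):=\tfrac12G(w+tv)^2-\tfrac12\lambda t^2-2\log w_1,
\]
extended by $+\infty$ for $w_1\le0$, is convex. By Theorem \ref{thm:prekopa}, $\log J(t)+\lambda t^2/2$ is concave. As $J'(0)=0$, this gives $J''(0)\le-\lambda J(0)$, and \eqref{tilt} becomes
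\begin{equation}\label{final}
e_1\cdot\cA_{ZZ}(e_{m+1})\,e_1\ge\frac{2\lambda J(0)}{I(0)^2}>0.
\end{equation}
Finally, \eqref{Gbounds} bounds $\rho$ between two Gaussians. Hence $I(0)\le\lambda^{-m/2}$ and $2J(0)=\int_{\R^m}w_1^2\rho\,dw\ge M^{-m-2}$, which yields the constant in \eqref{ellipticity}.
\end{proof}

We have not used Busemann's theorem, but a reader who takes it for granted can reach \eqref{final} even faster. For $0<\mu<\lambda$, the function $(G^2-\mu y_{m+1}^2)^{1/2}$ is again a reversible Minkowski metric. Its tilting integral is
\[
I_\mu(t)=\int_{\R^m}e^{\mu t^2w_1^2/2}\rho(w+tw_1v)\,dw=I(t)+\mu J(0)\,t^2+o(t^2).
\]
Busemann's theorem says that $1/I_\mu$ is convex. Thus $(1/I)''(0)\ge2\mu J(0)/I(0)^2$, and $\mu\to\lambda$ gives \eqref{final}.

\section{Proof of the Bernstein theorems}\label{sec:proof}

{\bf Entire graphs.} Call a gauge $\cC$ \emph{elliptic} if, for some $\kappa>0$,
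\[
|Z|\,\xi\cdot\cC_{ZZ}(Z)\,\xi\ge\kappa\,|\pi_{Z^\perp}\xi|^2\quad\text{for all $Z\ne0$ and all $\xi$}.
\]
The Euler--Lagrange equation of $\int\cC(-Df,1)\,du$ is
\begin{equation}\label{EL}
\sum_{i=1}^m\frac{\partial}{\partial u^i}\Big[\cC_{Z^i}(-Df,1)\Big]=0.
\end{equation}
We need the same published results on this equation as \cite{OM}.

\begin{theorem}[Jenkins, Simon, Winklmann]\label{thm:JSW}
For $m\ge2$ and $\gamma\in(0,1)$ there are constants $\varepsilon(m)>0$ and $\varepsilon(m,\gamma)>0$ with the following property. If $\cC$ is an even elliptic gauge on $\R^{m+1}$ and $f\in C^2(\R^m)$ solves \eqref{EL}, then $f$ is affine in each of these cases:
\begin{enumerate}
\item[\rm(a)] $m=2$ {\rm\cite[Theorem 3 and Corollary]{Je}} or $m=3$ {\rm\cite[Corollary 1]{Si}};
\item[\rm(b)] $m\le7$ and $\|\cC-E\|_{C^3(\Sp^m)}\le\varepsilon(m)$ {\rm\cite[Corollary 2]{Si}};
\item[\rm(c)] $\|\cC-E\|_{C^3(\Sp^m)}\le\varepsilon(m,\gamma)$ and $f$ satisfies \eqref{growth} {\rm\cite[Theorem 4.1]{Wi}}.
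\end{enumerate}
\end{theorem}

Simon normalizes his integrands by $\cC\ge E$ and $\kappa=1$. This is achieved by multiplying $\cC$ by a constant, which does not change \eqref{EL}. The constant can be taken to tend to $1$ as $\cC\to E$ in $C^3(\Sp^m)$, so the normalization affects only the value of $\varepsilon(m)$.

\begin{proof}[Proof of Theorem \ref{thm:bernstein}]
Rotations preserve (GA) and $d(F)$, so we may assume that the graph is that of a function $f\in C^2(\R^m)$. By \eqref{area}, $f$ solves \eqref{EL} with $\cC:=\cA^F$. By Theorem \ref{thm:ellipticity}, $\cC$ is an even elliptic gauge. If $m=1$, the equation reads $\cC_{Z^1Z^1}(-f',1)f''=0$ with a positive coefficient, so $f$ is affine.

Let $m\ge2$. Part (i) is case (a) of Theorem \ref{thm:JSW}. For parts (ii) and (iii), let $\varepsilon$ be the constant of case (b) or (c), respectively, and take $\delta$ from Corollary \ref{cor:basic}(ii) with $k=3$. If $d(F)\le\delta$, then $\|N-E\|_{C^3(\Sp^m)}\le\delta$ for $N=F$ or for $N=F_\sym$. In either case $\cA^N=\cC$ by Corollary \ref{cor:basic}(i). Hence $\|\cC-E\|_{C^3(\Sp^m)}\le\varepsilon$, and $f$ is affine.
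\end{proof}

\noindent
{\bf Further applications.} The results of \cite[Theorems 1.2--1.6]{OM} on uniqueness, removable singularities, convex hulls, isoperimetric inequalities, and existence also become independent of the Radon transform. Apart from smoothness and ellipticity, it enters their proofs at two points. The first is Corollary \ref{cor:basic}(ii) for metrics depending on $x$ in a compact set, and our proof applies to that case with $x$-derivatives included. The second is a bound on $\cA^F_Z$ for Minkowski metrics. Here convexity, homogeneity, and \eqref{formulas} give
\[
\cA^F_Z(Z)\cdot\xi\le\cA^F(\xi)\le\big(\max_{\Sp^m}F\big)^m|\xi|,
\]
so that $|\cA^F_Z|\le(\max_{\Sp^m}F)^m$, which implies the bound used in \cite{OM}.

\end{document}
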